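\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Breathers for arbitrary growth and analytic potentials]{Breathers for a semilinear wave equation with periodic potentials: arbitrary growth and analytic coefficients}
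\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71; Secondary: 35B10, 49J35, 34L05}
\keywords{semilinear wave equation, breather solutions, variational methods, moment problem}

\begin{abstract}
We consider the equation $V(x)u_{tt}-u_{xx}+q(x)u=\pm f(x,u)$ with a periodic potential $V$ and $q=\tau\omega^2V$. Hirsch and Reichel found time-periodic, spatially localized solutions (breathers) for certain delta potentials, step potentials and potentials in $H^r_{\per}(\R)$ with $r<3/2$, provided $f$ grows with a power $p$ below a critical exponent $p^\ast\leq3$. We show that none of the three classes has a critical exponent, and that the first two need no growth condition at all. We also remove the bound on $r$. The entire potential $V(x)=\sin^2(x/2)$ carries breathers for $q=0$ and all $p<5$ and, with a suitable $\tau$, for nonlinearities of arbitrary growth. Finally, for the right-hand side $|u|^{p-1}u$, where $p>1$ is not an odd integer, we construct strictly positive real-analytic potentials, arbitrarily close to a constant, which carry a breather. This last result uses no spectral gaps for the higher harmonics. Instead the potential is adjusted so that none of them radiates.
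\end{abstract}

\maketitle

\section{Introduction and results}

We look for real-valued, time-periodic and spatially localized solutions of
\begin{equation}\label{wave}
V(x)u_{tt}-u_{xx}+q(x)u=\pm f(x,u)\quad\text{in }\R\times\R.
\end{equation}
Here $V\geq0$ is a $2\pi$-periodic function or measure, $\omega=2\pi/T$ is the temporal frequency, and $q=\tau\omega^2V$ with $\tau\in\R$. Our starting point is the theorem of Hirsch and Reichel \cite[Theorem~1.3]{HR}, which concerns three families of potentials:
\begin{itemize}
\item[(V1)] $V=\alpha+\beta\sum_{n\in\Z}\delta_{2\pi n}$ with $\beta>32\alpha>0$, $\omega=\frac1{4\sqrt\alpha}$ and $|\tau|<1-\frac{32\alpha}\beta$.
\item[(V2)] $V=\alpha$ on $(0,2\pi\theta)$ and $V=\beta$ on $(2\pi\theta,2\pi)$ with $\theta\in(0,1)$, $\theta^2\alpha=(1-\theta)^2\beta>0$, $\omega=\frac1{4\theta\sqrt\alpha}$ and $|\tau|<1-\frac{16\theta(1-\theta)}{\theta^2+(1-\theta)^2}$.
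\item[(V3)] $1\leq r<\frac32$, $0<\gamma<\frac32-r$, and $V\in H^r_{\per}(\R)$ is the positive even potential constructed in \cite[Lemma~2.8]{HR}, for which the length of the $n$-th spectral gap of $-\frac1V\frac{d^2}{dx^2}$ is a small multiple of $n^\gamma$. Moreover $\omega=\pi/\int_0^{2\pi}\sqrt V\,dx$, and $|\tau|<\tau_0$ as in that lemma.
\end{itemize}
With $F(x,s):=\int_0^sf(x,t)\,dt$, their conditions on the nonlinearity read:
\begin{itemize}
\item[(H0)] $f$ is continuous, and $2\pi$-periodic in $x$,
\item[(H1)] $|f(x,s)|\leq c(1+|s|^p)$ with constants $c>0$, $p>1$,
\item[(H2)] $f(x,s)/s\to0$ as $s\to0$, uniformly in $x$,
\item[(H3)] $f$ is odd in $s$, and $f(x,s)/s$ is strictly increasing in $s>0$,
\item[(H4)] $F(x,s)/s^2\to\infty$ as $s\to\infty$, uniformly in $x$.
\end{itemize}
They obtain a nontrivial weak solution for $p<p^\ast$, where $p^\ast=2$ for (V1), $p^\ast=3$ for (V2), and $p^\ast=\frac{2+\gamma}{2-\gamma}<\frac53$ for (V3). Thus both the growth of $f$ and the smoothness of $V$ are limited. The purpose of this paper is to remove these two limitations.

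\medskip

Let $\T:=\R/T\Z$ carry the normalized Lebesgue measure, and put $D:=\R\times\T$.

\begin{Definition}\label{def}
A breather is a continuous real function $u\in L^2(D)\setminus\{0\}$ which solves \eqref{wave}$_\pm$ in the sense of distributions and satisfies $u(x,t+\frac T2)=-u(x,t)$ and $\lim_{|x|\to\infty}\max_t|u(x,t)|=0$.
\end{Definition}

If we write $u=\sum_{k\in\Z_{\odd}}\hat u_k(x)e^{ik\omega t}$, the left-hand side of \eqref{wave} acts on $\hat u_k$ by
$$
L_k:=-\frac{d^2}{dx^2}-\kappa_k^2V(x),\qquad\kappa_k^2:=\omega^2(k^2-\tau).
$$
This is a self-adjoint operator in $L^2(\R)$ with form domain $H^1(\R)$. By \cite[Lemmas~2.4, 2.7, 2.8]{HR} there is $c>0$ such that its resolvent set satisfies
\begin{equation}\label{gap}
(-c|k|^\gamma,c|k|^\gamma)\subset\rho(L_k)\quad\text{for all }k\in\Z_{\odd},
\end{equation}
where $\gamma=1$ for (V1) and (V2). Hence (V1), (V2), (V3) are instances of the following condition.
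\begin{itemize}
\item[(G)] $V$ is the sum of a periodic function $V_0$ of locally bounded variation with $\inf V_0>0$ and of at most finitely many positive point masses per period, and \eqref{gap} holds for some $\gamma\in(0,1]$. If $\gamma<1$, then in addition $V$ is a continuous function and the $n$-th gap of $-\frac1V\frac{d^2}{dx^2}$ has length $O(n^\gamma)$.
\end{itemize}
We also introduce a fourth example, an entire function with one zero per period.
\begin{itemize}
\item[(V4)] $V(x)=\sin^2(x/2)$, $\omega=\frac{m\pi}4$ with an integer $m\geq m_0$, and $\tau_-<\tau<\tau_+$. The numbers $m_0$ and $\tau_-<0<\tau_+$ are given by Lemma~\ref{sinus} below.
\end{itemize}

\begin{Theorem}\label{main}
Let $f$ satisfy (H0), (H2), (H3), (H4). For either sign, \eqref{wave}$_\pm$ has infinitely many breathers with pairwise different minimal periods in each of the following cases:
\begin{itemize}
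\item[(a)] (V1) or (V2) holds. No growth condition is imposed on $f$.
\item[(b)] (V3), or more generally (G), holds, and $f$ satisfies (H1) with an arbitrary $p\in(1,\infty)$.
\item[(c)] (V4) holds, and $f$ satisfies (H1) with $p\in(1,5)$.
\end{itemize}
\end{Theorem}

For instance, (c) applies to $\sin^2(x/2)u_{tt}-u_{xx}=\pm u^3$. If we may choose $\tau$, the growth condition disappears for this potential as well.

\begin{Theorem}\label{edge}
Let $V,\omega$ be as in (V4) and let $f$ satisfy (H0), (H2), (H3). Then there is $\varepsilon>0$ such that \eqref{wave}$_+$ has a breather for all $\tau\in(\tau_-,\tau_-+\varepsilon)$, and \eqref{wave}$_-$ has a breather for all $\tau\in(\tau_+-\varepsilon,\tau_+)$.
\end{Theorem}

If $V$ is smooth and strictly positive, the spectral gaps shrink and \eqref{gap} cannot hold. Our third result shows that breathers exist nevertheless.

\begin{Theorem}\label{analytic}
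Suppose that $p>1$ is not an odd integer. There are $\sigma,C,\omega_0>0$ such that for every $\omega\geq\omega_0$ there exists a positive, even, $2\pi$-periodic function $V$ with the following properties. It extends holomorphically to the strip $|\im x|<\sigma/2$, where $|V-1|\leq C\omega^{-3}$, and the equation
\begin{equation}\label{KG}
V(x)u_{tt}-u_{xx}+(\omega^2+1)V(x)u=|u|^{p-1}u
\end{equation}
has a $\frac{2\pi}\omega$-periodic breather $u\in C^2(\R^2)$ with $|u(x,t)|\leq Ce^{-|x|/2}$.
\end{Theorem}

\begin{Remark}
(i) Equation \eqref{KG} is \eqref{wave}$_+$ with $\tau=1+\omega^{-2}$. Its potential depends on $p$, whereas the potentials in Theorem~\ref{main} do not depend on $f$.\\
(ii) The proof of Theorem~\ref{analytic} needs all odd harmonics of $|\sin t|^{p-1}\sin t$ to be present. We do not know whether the theorem holds for $p=3,5,7,\dots$, or whether it has a counterpart for the minus sign. In these cases we have only the analytic potential (V4), which is not strictly positive.\\
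(iii) We also leave open whether (H1) can be dropped altogether in case (V3).
\end{Remark}

For constant coefficients the sine-Gordon breather is exceptional. We refer to \cite{BMW,Denzler} for its rigidity, to \cite{GGSZ} for the generic nonexistence of small single-bump breathers, and to \cite{KM} for the structure of small breathers. Breathers in a periodic medium were first constructed by Blank, Chirilus-Bruckner, Lescarret and Schneider \cite{BCLS}, for a step potential and a cubic nonlinearity. The potentials (V3) come from the inverse spectral theory of \cite{CW}, and periodic graphs are treated in \cite{MRS}. When the higher harmonics do not lie in gaps, the known constructions give solutions with small tails that need not decay \cite{Lu,LBCCS,DPS}. Apart from the sine-Gordon equation, we know of no earlier existence result for \eqref{wave} with smooth periodic coefficients.

The closest result to Theorem~\ref{main} is due to Henninger, Ohrem and Reichel \cite{HOR}. They find infinitely many breathers for $q=0$, $f=\Gamma(x)|s|^{p-1}s$ and every $p>1$, when $V$ is a bounded, uniformly positive function of locally bounded variation and the gaps grow linearly. They also admit certain non-periodic coefficients, which we do not consider. Their theorem contains (V2) for $\tau=0$ and pure powers. It applies to none of (V1), (V3), (V4) and \eqref{KG}.

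The variational scheme we use is that of Szulkin and Weth \cite{SW}, as in \cite{HR,HOR}. The gain in Theorem~\ref{main}(b) comes from the inequality $\|v\|_\infty^2\leq C|k|^{-1}\|v\|_2\|L_kv\|_2$. It plays the part of a spectral cluster bound \cite{Sogge} and replaces the analysis of eigenfunctions and spectral measures in \cite{HOR}. Growth conditions are removed by truncation and a uniform bound, an idea which goes back to the work on the vibrating string in \cite{Rab,BCN}. For Theorem~\ref{analytic} we regard $V$ as a control and solve a moment problem with one equation for each harmonic. Moment problems with a polynomial lower bound on the coefficients are familiar from bilinear control theory, see \cite{Beau}.

\medskip

Section~\ref{sec:spec} contains the spectral analysis of (V1), (V2), (V4). The interpolation inequality is proved in Section~\ref{sec:Lk} and turned into embeddings in Section~\ref{sec:fa}. Parts (b), (c) of Theorem~\ref{main} follow in Section~\ref{sec:nehari}, and part (a) and Theorem~\ref{edge} in Section~\ref{sec:growth}. Section~\ref{sec:analytic} is independent of the preceding ones and proves Theorem~\ref{analytic}; two of its lemmas are proved in the Appendix. We write $\Z_{\odd}$, $\N_{\odd}$ for the odd and the positive odd integers, $\|\cdot\|_b$ for the $L^b$-norm, and $I_n:=[(2n-1)\pi,(2n+1)\pi]$.

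\section{Spectral analysis of the examples}\label{sec:spec}

Since $L_k=L_{-k}$, we take $k\in\N_{\odd}$ in this section and the next. We recall from Floquet theory (see \cite{Eastham}, and \cite[Section~2.1]{HR} for point masses) that $\lambda\in\rho(L_k)\cap\R$ if and only if the monodromy matrix of $L_kv=\lambda v$ has a trace of modulus larger than $2$. If this holds for $\lambda=0$, then $L_k^{-1}$ has the exponentially decaying kernel
\begin{equation}\label{green}
G_k(x,y)=\frac{\psi_+(x_>)\psi_-(x_<)}{\psi_+\psi_-'-\psi_+'\psi_-},\qquad x_>:=\max\{x,y\},\quad x_<:=\min\{x,y\},
\end{equation}
where $\psi_\pm$ is the Floquet solution that decays at $\pm\infty$.

\subsection{Delta and step potentials}

\begin{Lemma}\label{kernel}
Assume (V1) or (V2). There are $C,c>0$ such that for all $K,x,y,t$
$$
\Big|\sum_{k\in\Z_{\odd},\,|k|\leq K}G_k(x,y)e^{ik\omega t}\Big|\leq Ce^{-c|x-y|}.
$$
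\end{Lemma}

\begin{proof}
The partial sums of $\sum_{k\in\N_{\odd}}k^{-1}\sin k\phi$ are bounded uniformly in $\phi$. By the addition theorems it therefore suffices to show
\begin{equation}\label{structure}
G_k(x,y)=\frac\Gamma k\sin(k\phi_1)\cos(k\phi_2)+O\big(k^{-2}e^{-c|x-y|}\big),\qquad|\Gamma|\leq Ce^{-c|x-y|},
\end{equation}
with real numbers $\Gamma,\phi_1,\phi_2$ that depend on $x,y$ but not on $k$. We begin with the kernel $G_k^0$ for $\tau=0$.

In case (V2) the function $\phi(x):=\omega\int_0^x\sqrt V$ increases by $\pi/2$ on each step of $V$. Let $a,b$ be constant on each step and equal to $1$ on $(0,2\pi\theta)$. Determine them by requiring that $a\sqrt V$ and $b$ be continuous where $\phi\in\frac\pi2+\pi\Z$, and that $a$ and $b\sqrt V$ be continuous where $\phi\in\pi\Z$. For every odd $k$ the functions $a\cos k\phi$ and $b\sin k\phi$ are then $C^1$-solutions of $L_kv=0$ with Wronskian $k\omega\sqrt\alpha$. Since $a(x+2\pi)=\sqrt{\alpha/\beta}\,a(x)$, $b(x+2\pi)=\sqrt{\beta/\alpha}\,b(x)$ and $\alpha\neq\beta$, they are the Floquet solutions. So \eqref{green} gives \eqref{structure} without an error term.

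In case (V1) we may assume $y\in(0,2\pi)$. Put $\epsilon_k:=\sin(k\pi/2)$ and write
$$
G_k^0(x,y)=\mathbf 1_{(0,2\pi)}(x)\,\frac4k\sin\frac{kx_<}4\cos\frac{kx_>}4+v(x).
$$
The first term is the Dirichlet Green function of $(0,2\pi)$. Hence $L_kv=\sum_nr_n\delta_{2\pi n}$ with $r_0=\cos\frac{ky}4$, $r_1=\epsilon_k\sin\frac{ky}4$ and $r_n=0$ otherwise. With $z_n:=v(2\pi n)$ we have $v(2\pi n+x)=z_n\cos\frac{kx}4+\epsilon_kz_{n+1}\sin\frac{kx}4$ for $0\leq x\leq2\pi$, and the jump conditions become
$$
-\beta\omega^2k^2z_n-\tfrac k4\epsilon_k(z_{n+1}+z_{n-1})=r_n.
$$
As $\beta\omega^2>2$, a Neumann series shows that the unique bounded solution satisfies $|z_n|\leq Ck^{-2}2^{-|n|}$. This gives \eqref{structure}.

For $\tau\neq0$ we use the resolvent identity
$$
G_k(x,y)=G_k^0(x,y)-\tau\omega^2\int_\R G_k^0(x,z)G_k(z,y)\,V(dz).
$$
Since $|G_k^0|\leq Ck^{-1}e^{-c|x-y|}$, iteration yields $|G_k-G_k^0|\leq Ck^{-2}e^{-c|x-y|/2}$ for large $k$. The finitely many remaining $k$ are covered by adjusting $C$ and $c$.
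\end{proof}

\subsection{The potential $\sin^2(x/2)$}

A double zero of $V$ reflects a fixed part of a wave of high frequency. We compute this with the Liouville--Langer transformation, cf.\ \cite{Olver}.

\begin{Lemma}\label{langer}
Let $\gamma\in(0,1)$, let $\kappa$ be large and $|\lambda|\leq\kappa^\gamma$. The equation $v''+(\kappa^2\sin^2\frac x2+\lambda)v=0$ has an even solution $\varphi_e$ and an odd solution $\varphi_o$, continuous in $\kappa$, with $\varphi_e\varphi_o'-\varphi_e'\varphi_o=\sqrt2\kappa$ and
\begin{equation}\label{size}
|\varphi_e(x)|+|\varphi_o(x)|\leq C(|x|+\kappa^{-1/2})^{-1/2}\quad\text{on }I_0.
\end{equation}
In the basis $\varphi_e,\varphi_o$ the monodromy matrix $M=(M_{ij})$ satisfies $M_{11}=M_{22}$ and, uniformly in $\lambda$,
\begin{equation}\label{mono}
M=\sqrt2\begin{pmatrix}\cos4\kappa&\sin(\frac\pi4+4\kappa)\\ \sin(\frac\pi4-4\kappa)&\cos4\kappa\end{pmatrix}+o(1)\quad\text{as }\kappa\to\infty.
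\end{equation}
\end{Lemma}

\begin{proof}
On $I_0$ put $\zeta=2\sin\frac x4$, so that $2\zeta\zeta'=\sin\frac x2$. The substitution $v=(\zeta')^{-1/2}w(\zeta)$ gives $\ddot w+4\kappa^2\zeta^2w=E(\zeta)w$ with an even function $E=O(1+|\lambda|)$. For $E=0$ and $\zeta\geq0$ we have the Bessel solutions $w_\pm=(\pi\kappa\zeta/2)^{1/2}J_{\pm1/4}(\kappa\zeta^2)$. They satisfy $\dot w_-(0)=w_+(0)=0$ and $|w_\pm|\leq C(\zeta+\kappa^{-1/2})^{-1/2}$, and their Wronskian is $\sqrt2\kappa$. For fixed $\zeta>0$ they behave, together with their derivatives, like $\zeta^{-1/2}\cos(\kappa\zeta^2-\frac\pi4\mp\frac\pi8)$.

Let $\varphi_e,\varphi_o$ correspond to the solutions of the full equation with the Cauchy data of $w_-,w_+$ at $0$. By variation of constants and Gronwall's inequality, their coefficients with respect to $w_\pm$ change on $[0,\sqrt2]$ by at most
$$
C\,\frac{1+|\lambda|}\kappa\int_0^{\sqrt2}\frac{d\zeta}{\zeta+\kappa^{-1/2}}=O(\kappa^{\gamma-1}\log\kappa)=o(1).
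$$
This proves \eqref{size}. With $\theta_e=2\kappa-\frac\pi8$ and $\theta_o=2\kappa-\frac{3\pi}8$ it also gives $\varphi_j(\pi)=\sqrt2\cos\theta_j+o(1)$ and $\varphi_j'(\pi)=-\sqrt2\kappa\sin\theta_j+o(\kappa)$ for $j=e,o$. By parity,
$$
M=\frac1{\sqrt2\kappa}\begin{pmatrix}(\varphi_e\varphi_o)'&2\varphi_o\varphi_o'\\ 2\varphi_e\varphi_e'&(\varphi_e\varphi_o)'\end{pmatrix}\bigg|_{x=\pi},
$$
and \eqref{mono} follows.
\end{proof}

\begin{Lemma}\label{sinus}
Let $V=\sin^2(x/2)$. There is $m_0$ such that for every integer $m\geq m_0$ and $\omega=m\pi/4$ there are $\tau_-<0<\tau_+$ with the following properties.
\begin{itemize}
\item[(a)] For $\tau\in(\tau_-,\tau_+)$ condition \eqref{gap} holds with every $\gamma\in(0,1)$.
\item[(b)] $\|G_k(x,\cdot)\|_{L^2(I_n)}\leq Ck^{-2/3}e^{-c|x-2\pi n|}$ for $k\geq3$, uniformly in $\tau\in(\tau_-,\tau_+)$.
\item[(c)] There are real $g_\pm\in L^2(I_0)$ such that $\langle L_1^{-1}g_\pm,g_\pm\rangle\to\mp\infty$ as $\tau\to\tau_\pm$ within $(\tau_-,\tau_+)$.
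\end{itemize}
\end{Lemma}

\begin{proof}
Parametrize $\tau$ by $\kappa_1=\omega+\delta$ with $|\delta|\leq\pi/8$. Then $\kappa_k-k\omega=(2\omega\delta+\delta^2)/(\kappa_k+k\omega)$. For $k\geq3$ and large $m$ this gives $\dist(4\kappa_k,\pi\Z)\leq\pi/5$, and so $|\tr M|\geq2.2$ by \eqref{mono}. For $k=1$ and $\lambda=0$ we have $|\tr M|>2$ at $\delta=0$ and $|\tr M|<2$ at $\delta=\pm\pi/8$. Let $(\tau_-,\tau_+)$ be the maximal interval around $0$ on which $0\in\rho(L_1)$. It lies in the range $|\delta|<\pi/8$. On it we have $0\in\rho(L_k)$ for all $k$, and $[-\kappa_k^\gamma,\kappa_k^\gamma]\subset\rho(L_k)$ for large $k$. This is (a).

Now let $\lambda=0$. The Floquet solutions are $\psi_\pm=\varphi_e\mp\mu\varphi_o$, where $\mu$ is one of the square roots of $M_{21}/M_{12}$, and their Wronskian is $2\sqrt2\kappa_k\mu$. For $k\geq3$ both $\mu$ and $1/\mu$ are uniformly bounded by \eqref{mono}, and the Floquet multipliers stay away from the unit circle. Hence \eqref{green} and \eqref{size} give (b), even with $\kappa_k^{-3/4}(\log\kappa_k)^{1/2}$ in place of $k^{-2/3}$.

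For $k=1$ and $\tau=\tau_\pm$ we have $M_{12}M_{21}=M_{11}^2-1=0$, while $M_{12}^2+M_{21}^2\geq1$ by \eqref{mono}. So $|\mu|$ tends to $0$ or $\infty$ as $\tau\to\tau_\pm$. On $I_0\times I_0$,
$$
2\sqrt2\kappa_1G_1(x,y)=\mu^{-1}\varphi_e(x)\varphi_e(y)-\mu\varphi_o(x)\varphi_o(y)+O(1).
$$
Taking $g_\pm=(\varphi_e+\varphi_o)\mathbf 1_{I_0}$ at $\tau=\tau_\pm$ we get $|\langle L_1^{-1}g_\pm,g_\pm\rangle|\to\infty$. The signs in (c) follow from $\frac d{d\tau}\langle L_1^{-1}g,g\rangle=-\omega^2\int V|L_1^{-1}g|^2\,dx\leq0$.
\end{proof}

\section{An interpolation inequality for $L_k$}\label{sec:Lk}

In Sections~\ref{sec:Lk}--\ref{sec:nehari} we assume (G) or (V4). In the second case we fix $\gamma\in(\frac34,1)$. By \eqref{gap},
\begin{equation}\label{lower}
\|L_kv\|_2\geq ck^\gamma\|v\|_2\quad\text{for all }v\in D(L_k).
\end{equation}

\begin{Theorem}\label{agmon}
Let $\vartheta=1$ in case (G) and $\vartheta=\gamma-\frac12$ in case (V4). There is $C>0$ such that
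$$
\|v\|_\infty^2\leq Ck^{-\vartheta}\|v\|_2\|L_kv\|_2\quad\text{for all }k\in\N_{\odd}\text{ and }v\in D(L_k).
$$
\end{Theorem}

The proof rests on a local estimate.

\begin{Lemma}\label{local}
Let $I$ be an interval of length $\ell$, let $\xi>0$ and $|Q|\leq K\xi^2$ on $I$. Suppose that the transfer matrices of $v''+Qv=0$ between any two points of $I$, written for the vector $(v,v'/\xi)$, have norm at most $K$. Then for $v\in H^2(I)$, with all norms taken over $I$,
$$
\|v\|_\infty^2\leq C(K)\big(\ell^{-1}\|v\|_2^2+\xi^{-1}\|v\|_2\|v''+Qv\|_2\big).
$$
\end{Lemma}

\begin{proof}
Put $g=v''+Qv$, so that $\|v''\|_2\leq\|g\|_2+K\xi^2\|v\|_2$. We claim that
\begin{equation}\label{claim}
|v(x)|^2\leq C\big(d^{-1}\|v\|_2^2+d\xi^{-2}\|g\|_2^2\big)\quad\text{for }x\in I,\ 0<d\leq\ell.
\end{equation}
For $d\xi\leq1$ this follows from the Sobolev inequality $|v(x)|^2\leq C(d^{-1}\|v\|_2^2+d^3\|v''\|_2^2)$. For $d\xi\geq1$ let $I'\subset I$ be an interval of length $d$ containing $x$. By Duhamel's formula,
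$$
|v(x)|\leq K\big(|v(y)|+\xi^{-1}|v'(y)|+\xi^{-1}d^{1/2}\|g\|_2\big)\quad\text{for }y\in I'.
$$
We square, average over $y$, and use $\|v'\|_2\leq C(\xi\|v\|_2+\xi^{-1}\|v''\|_2)$, which holds since $\ell\xi\geq1$. This proves \eqref{claim}. Now take $d=\min\{\ell,\xi\|v\|_2/\|g\|_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{agmon}]
For fixed $k$ the inequality follows from \eqref{lower} and $\|v\|_{H^1}^2\leq C_k(\|v\|_2^2+|\langle L_kv,v\rangle|)$. So let $k$ be large. We use the following fact. If $Q>0$ and $v''+Qv=0$ on $I$, then $|v|^2+|v'|^2/Q$ changes on $I$ at most by the factor $\exp(\Var_I\log Q)$. This is clear for step functions and follows in general by approximation.

\smallskip
\emph{Case 1: (G) with $\gamma=1$.} Cut $\R$ periodically into bounded open intervals free of point masses, and apply Lemma~\ref{local} with $Q=\kappa_k^2V_0$, $\xi=\kappa_k$. We get $\|v\|_\infty^2\leq C(\|v\|_2^2+k^{-1}\|v\|_2\|L_kv\|_2)$, and \eqref{lower} finishes the proof.

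\smallskip
\emph{Case 2: (G) with $\gamma<1$.} For $\kappa>0$ let $M(\kappa)$ be the monodromy matrix of
$$
Y'=\kappa\begin{pmatrix}0&1\\-V&0\end{pmatrix}Y,\qquad Y=\begin{pmatrix}v\\v'/\kappa\end{pmatrix}.
$$
By the fact above, the transfer matrices over at most one period are bounded uniformly in $\kappa$. By Duhamel's formula so are $M'(\kappa)$ and $M''(\kappa)$.

Since $0\in\rho(L_k)$, the number $\kappa_k^2$ lies in a gap $(\kappa_-^2,\kappa_+^2)$ of $-\frac1V\frac{d^2}{dx^2}$, say the $n$-th. The closure of this gap contains the $n$-th Dirichlet eigenvalue and a Neumann eigenvalue on $(0,2\pi)$, see \cite[Section~3.1]{Eastham}. The former is comparable to $n^2$. Therefore $n$ is comparable to $k$, and $d:=\kappa_+-\kappa_-=O(k^{\gamma-1})$. Moreover $M_{12}$ and $M_{21}$ both have a zero in $[\kappa_-,\kappa_+]$, so they are $O(d)$ on this interval. The function $(\tr M)^2-4$ vanishes at both endpoints, so it is $O(d^2)$. From
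$$
(M_{11}-M_{22})^2=(\tr M)^2-4-4M_{12}M_{21}
$$
we conclude that $M(\kappa_k)=\pm\mathrm{Id}+O(k^{\gamma-1})$. Hence the transfer matrices stay bounded over intervals of length $\ell=k^{1-\gamma}$. Lemma~\ref{local} gives $\|v\|_\infty^2\leq C(k^{\gamma-1}\|v\|_2^2+k^{-1}\|v\|_2\|L_kv\|_2)$, and we apply \eqref{lower}.

\smallskip
\emph{Case 3: (V4).} Put $\kappa=\kappa_k$ and $Q=\kappa^2V+\kappa$. Since $|V'|\leq\sqrt V$, we have $|Q'|\leq\kappa\sqrt Q\leq\kappa^{1/2}Q$. Thus $\Var_I\log Q\leq1$ on every interval $I$ of length $\kappa^{-1/2}$, and Lemma~\ref{local} applies with $\xi^2=\min_IQ\geq\kappa$. As $v''+Qv=\kappa v-L_kv$, it gives $\|v\|_\infty^2\leq C(k^{1/2}\|v\|_2^2+k^{-1/2}\|v\|_2\|L_kv\|_2)$. Again \eqref{lower} finishes the proof.
\end{proof}

\section{The functional analytic framework}\label{sec:fa}

Let $L=\bigoplus_{k\in\Z_{\odd}}L_k$, a self-adjoint operator with bounded inverse on the real $\frac T2$-antiperiodic functions in $L^2(D)$. As in \cite{HR} we work in the Hilbert space
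$$
\mc H:=D(|L|^{1/2}),\qquad\|u\|:=\||L|^{1/2}u\|_2.
$$
Put $N:=2+2(1-\vartheta)/\gamma$. Thus $N=2$ in case (G), and $N=3/\gamma<4$ in case (V4). The next theorem says that $|L|$ has the subcritical Sobolev embeddings of $1-\Delta$ in dimension $N$.

\begin{Theorem}\label{embedding}
Let $2<b\leq\infty$ and $2\nu>N(\frac12-\frac1b)$. There are $C,\delta>0$ such that for $u\in D(|L|^\nu)$ and $K\geq1$
$$
\Big\|\sum_{|k|\geq K}\hat u_ke^{ik\omega t}\Big\|_b\leq\Big(\sum_{|k|\geq K}\|\hat u_k\|_b^{b'}\Big)^{1/b'}\leq CK^{-\delta}\||L|^\nu u\|_2.
$$
\end{Theorem}

\begin{proof}
The first inequality is the Hausdorff--Young inequality in $t$ followed by Minkowski's inequality. Put $\epsilon=\frac12-\frac1b$, so that $\nu>\epsilon$. Fix $k$, let $\lambda_j=2^jc|k|^\gamma$ with $c$ from \eqref{gap}, and let $P_j$ be the spectral projection of $|L_k|$ onto $[\lambda_j,2\lambda_j)$. Then $\sum_{j\geq0}P_j=\mathrm{Id}$. Theorem~\ref{agmon} and H\"older's inequality give $\|P_jv\|_b\leq C(|k|^{-\vartheta}\lambda_j)^\epsilon\|P_jv\|_2$. Therefore
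$$
\|v\|_b\leq C|k|^{-\vartheta\epsilon}\sum_{j\geq0}\lambda_j^{\epsilon-\nu}\,\||L_k|^\nu v\|_2\leq C|k|^{-\epsilon-\delta}\||L_k|^\nu v\|_2,\qquad\delta:=\gamma\big(\nu-\tfrac{N\epsilon}2\big)>0.
$$
Since $\frac1{b'}=\frac12+\epsilon$, H\"older's inequality in $k$ completes the proof.
\end{proof}

Until the end of Section~\ref{sec:nehari} we assume that $f$ satisfies (H0)--(H4) with
\begin{equation}\label{subcrit}
\frac{p-1}{p+1}<\frac2N.
\end{equation}
In case (G) this holds for every $p$. In case (V4) it holds for any given $p<5$ if $\gamma$ is close to $1$.

\begin{Corollary}\label{compact}
The space $\mc H$ embeds continuously into $L^2(D)\cap L^{p+1}(D)$, and compactly into $L^{p+1}(I\times\T)$ for bounded intervals $I$. If $(u_n)$ is bounded in $\mc H$ and does not tend to $0$ in $L^{p+1}(D)$, then along a subsequence suitable translates $u_n(\cdot+2\pi j_n,\cdot)$, $j_n\in\Z$, have a nonzero weak limit.
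\end{Corollary}

\begin{proof}
We apply Theorem~\ref{embedding} with $\nu=\frac12$ and $b=p+1$. It gives the embedding, and it shows that the modes $|k|\geq K$ are uniformly small on bounded sets. For fixed $k$ the map $u\mapsto\hat u_k$ is bounded from $\mc H$ to $H^1(\R)$, and local compactness follows. In the last statement there must be a fixed $k$ such that the $k$-th coefficient of $u_n$ does not tend to $0$ in $L^{p+1}(\R)$, hence not in $L^\infty(\R)$. After translations it does not tend to $0$ in $C(I_0)$, into which $H^1(\R)$ embeds compactly.
\end{proof}

\begin{Corollary}\label{regular}
Let $u\in\mc H\setminus\{0\}$ satisfy $Lu=\pm f(x,u)$ in the dual of $\mc H$. Then $Lu\in L^2(D)$, $\sum_k\|\hat u_k\|_\infty<\infty$, and $u$ is a breather.
\end{Corollary}

\begin{proof}
Suppose $u\in L^b(D)$ with $p+1\leq b<2p$. Since $|f(x,s)|\leq C(|s|+|s|^p)$, we have $f(x,u)\in L^2+L^{b/p}$. By Theorem~\ref{embedding},
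$$
\Big|\int_Df(x,u)\phi\Big|\leq C\||L|^\nu\phi\|_2\quad\text{for }\phi\in\mc H,\text{ whenever }N\big(\tfrac pb-\tfrac12\big)<2\nu\leq1.
$$
Such $\nu$ exist by \eqref{subcrit}. Thus $u\in D(|L|^{1-\nu})$, and Theorem~\ref{embedding} gives $u\in L^{\tilde b}(D)$ for all $\tilde b>2$ with $\frac1{\tilde b}>\frac pb-\frac2N$. Now $\frac pb-\frac2N\leq\frac1b-\big(\frac2N-\frac{p-1}{p+1}\big)$, so finitely many steps lead to $u\in L^{2p}(D)$ and $Lu\in L^2(D)$. As $N<4$, Theorem~\ref{embedding} applies with $\nu=1$, $b=\infty$. The Fourier series of $u$ therefore converges uniformly. Its coefficients lie in $H^1(\R)$, so $u$ is continuous and tends to $0$ as $|x|\to\infty$. Summing the equations for the coefficients gives \eqref{wave}$_\pm$ in the sense of distributions.
\end{proof}

\section{Ground states on the generalized Nehari manifold}\label{sec:nehari}

Let $\Lambda:=\pm L$ with the sign from \eqref{wave}$_\pm$, and let $\mc H^+,\mc H^-$ be the positive and negative spectral subspaces of $\Lambda$ in $\mc H$. Both are nontrivial, because $L_k$ is indefinite for large $k$. Put
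$$
J(u):=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\int_DF(x,u),\qquad
\mc M:=\{u\in\mc H\setminus\mc H^-:J'(u)=0\text{ on }\R u\oplus\mc H^-\},
$$
and $c_f:=\inf_{\mc M}J$. By Corollary~\ref{regular}, the nonzero critical points of $J$ are breathers. Conditions (H1), (H2) give $|f(x,s)|\leq\varepsilon|s|+C_\varepsilon|s|^p$ for each $\varepsilon>0$. With $Q(x,s):=f(x,s)/s$, condition (H3) gives
\begin{equation}\label{Ftilde}
\tilde F(x,s):=\tfrac12f(x,s)s-F(x,s)=\int_0^{|s|}\big(Q(x,s)-Q(x,r)\big)r\,dr>0\quad\text{for }s\neq0.
\end{equation}
We quote the following result of Szulkin and Weth \cite[Chapter~4, Theorem~35 with its proof, and Proposition~39]{SW}. It needs only (H0)--(H4) and the embeddings in Corollary~\ref{compact}. In the present setting it is \cite[Lemmas~5.3, 5.4 and the first step in the proof of Theorem~5.6]{HR}.

\begin{Lemma}\label{SWlemma}
For each $w\in\mc H^+\setminus\{0\}$ the half-space $[0,\infty)w\oplus\mc H^-$ meets $\mc M$ in exactly one point, and this point maximizes $J$ on the half-space. Moreover $c_f>0$, and there are $u_n\in\mc M$ with $J(u_n)\to c_f$ and $J'(u_n)\to0$.
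\end{Lemma}

\begin{Theorem}\label{ground}
There is a breather $u\in\mc H$ with $J'(u)=0$ and $\int_D\tilde F(x,u)\leq c_f$.
\end{Theorem}

\begin{proof}
We follow \cite{SW,HR}. Take $(u_n)$ from Lemma~\ref{SWlemma}; we pass to subsequences without mention. Translations by $2\pi\Z$ preserve $J$ and $\mc H^\pm$.

Suppose that $\|u_n\|\to\infty$, and put $v_n=u_n/\|u_n\|$. Since $J(u_n)>0$, we have $\|v_n^+\|^2\geq\frac12$. Hence $J(u_n)\geq J(sv_n^+)\geq\frac{s^2}4-\int_DF(x,sv_n^+)$ for every $s>0$, which excludes $v_n^+\to0$ in $L^{p+1}(D)$. By Corollary~\ref{compact} we may assume after translations that $v_n\to v\neq0$ weakly and almost everywhere. Then (H4) and Fatou's lemma give $J(u_n)/\|u_n\|^2\to-\infty$, a contradiction.

So $(u_n)$ is bounded. From
$$
2c_f\leq\|u_n^+\|^2=\int_Df(x,u_n)u_n^+\leq C\varepsilon+C_\varepsilon\|u_n^+\|_{p+1}
$$
we see that $u_n^+\not\to0$ in $L^{p+1}(D)$. After translations, $u_n\to u\neq0$ weakly and almost everywhere. As $f(x,u_n)$ is bounded in $L^2+L^{(p+1)/p}$, it follows that $J'(u)=0$. Finally $J(u_n)=\int_D\tilde F(x,u_n)$, and Fatou's lemma gives the bound.
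\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b), (c)]
Let $j\in\N_{\odd}$. Since $f$ is odd, Sections~\ref{sec:fa} and \ref{sec:nehari} apply without change to $\frac T{2j}$-antiperiodic functions, that is, to the modes $k\in j\Z_{\odd}$. So Theorem~\ref{ground} gives for each $j$ a breather whose minimal period lies in $(0,T/j]$.
\end{proof}

The next section requires an upper bound for the level.

\begin{Lemma}\label{level}
Suppose that $F(x,s)\geq Ms^2-b$ for all $x,s$, with $M,b>0$. Let $g\in L^2(D)\setminus\{0\}$ be antiperiodic and supported in $I\times\T$, and suppose that $\int_Dg\,\Lambda^{-1}g\geq\frac1{2M}\|g\|_2^2$. Then $c_f\leq b|I|$.
\end{Lemma}

\begin{proof}
Put $z=\Lambda^{-1}g$. Then $\int_Dg\phi=\langle z^+-z^-,\phi\rangle_{\mc H}$ for $\phi\in\mc H$. Thus $\|z^+\|^2-\|z^-\|^2\geq\frac1{2M}\|g\|_2^2$, and in particular $z^+\neq0$. Let $u=sz^++v$ with $s\geq0$ and $v\in\mc H^-$. We use $F(x,u)\geq sgu-\frac{s^2g^2}{4M}-b$ on $I\times\T$ and $F\geq0$ elsewhere. This gives
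$$
J(u)\leq-\frac{s^2}2\|z^+\|^2-\frac12\|v\|^2+s\langle z^-,v\rangle_{\mc H}+\frac{s^2}{4M}\|g\|_2^2+b|I|\leq b|I|.
$$
By Lemma~\ref{SWlemma}, one of these functions $u$ belongs to $\mc M$.
\end{proof}

\section{Nonlinearities of arbitrary growth}\label{sec:growth}

Let $f$ satisfy (H0), (H2), (H3). For $n\in\N$ define
$$
f_n(x,s):=f(x,s)\quad\text{if }|s|\leq n,\qquad f_n(x,s):=n^{-2}f(x,n)|s|s\quad\text{if }|s|\geq n.
$$
Since $\min_xf(x,n)>0$, each $f_n$ satisfies (H0)--(H4) with $p=2$. We write $F_n,\tilde F_n,Q_n$ for the associated functions. A breather for $f_n$ with $\|u\|_\infty\leq n$ is a breather for $f$.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
\emph{Step 1: the levels are bounded.} By \eqref{Ftilde} and (H4), $Q(x,s)\to\infty$ as $s\to\infty$, uniformly in $x$. Distinguishing $n\geq\sqrt s$ and $n<\sqrt s$, we find
$$
Q_n(x,s)\geq\min\{Q(x,\sqrt s),\,Q(x,1)\sqrt s\}\quad\text{for }s\geq1.
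$$
So for every $M$ there is $b$ such that $F_n(x,s)\geq Ms^2-b$ for all $n,x,s$. Since $\Lambda^{-1}$ is bounded and $\mc H^+\neq\{0\}$, there is a compactly supported antiperiodic $g$ with $\int_Dg\,\Lambda^{-1}g>0$. Lemma~\ref{level} gives $c_{f_n}\leq C_0$ for all $n$.

\emph{Step 2: the solutions are bounded.} Let $R>0$, and choose $R'>R$ such that $Q(x,R')\geq2Q(x,R)$ for all $x$. For $n\geq R'$ and $|s|\geq R'$, formula \eqref{Ftilde} shows that
$$
\tilde F_n(x,s)\geq\tfrac{R^2}2\big(Q_n(x,s)-Q(x,R)\big)\geq\tfrac{R^2}4Q_n(x,s).
$$
Hence the breather $u$ for $f_n$ from Theorem~\ref{ground} satisfies
$$
|f_n(x,u)|\leq\max f(\cdot,R')+4R^{-2}\|u\|_\infty\tilde F_n(x,u).
$$
We apply Lemma~\ref{kernel} to the partial Fourier sums of $u=\pm L^{-1}f_n(x,u)$ and obtain
$$
\|u\|_\infty\leq C\sup_x\int_De^{-c|x-y|}|f_n(y,u(y,t))|\,d(y,t)\leq C\max f(\cdot,R')+CC_0R^{-2}\|u\|_\infty,
$$
with $C$ independent of $n$ and $R$. Fix $R$ with $CC_0R^{-2}\leq\frac12$. Since $\|u\|_\infty$ is finite, it is bounded independently of $n$. So $u$ is a breather for $f$ when $n$ is large. The same argument works for $\frac T{2j}$-antiperiodic functions, $j\in\N_{\odd}$, and gives infinitely many breathers.
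\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
Let $\tau\to\tau_-$ for the plus sign and $\tau\to\tau_+$ for the minus sign. Let $u=u_\tau$ be the breather for $f_1$ from Theorem~\ref{ground}. We show that $\|u\|_\infty\to0$.

For every $b>0$ there is $M>0$ with $F_1(x,s)\geq Ms^2-b$. By Lemma~\ref{sinus}(c), the function $g=g_\mp(x)\cos\omega t$ satisfies $\int_Dg\,\Lambda^{-1}g\to+\infty$. Hence $c_{f_1}\to0$ by Lemma~\ref{level}. The function $\tilde F_1$ is positive for $s\neq0$ and grows like $|s|^3$, so $|s|^3\leq\varepsilon+C_\varepsilon\tilde F_1(x,s)$ for each $\varepsilon>0$. It follows that
$$
\eta:=\sup_n\|u\|_{L^3(I_n\times\T)}\to0,\qquad
\eta':=\sup_n\|f_1(x,u)\|_{L^2(I_n\times\T)}\leq C\big(\eta+\eta^{3/2}\|u\|_\infty^{1/2}\big).
$$
Lemma~\ref{sinus}(b), with the Cauchy--Schwarz inequality in $y$ and in $k$, gives $\sum_{|k|\geq3}|\hat u_k(x)|\leq C\eta'$. The differential equation for $\hat u_1$ gives $\|\hat u_1\|_{H^2(I_n)}\leq C(\eta+\eta')$. These constants do not depend on $\tau$. Thus $\|u\|_\infty\leq C(\eta+\eta^{3/2}\|u\|_\infty^{1/2})$, and $\|u\|_\infty\to0$.
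\end{proof}

\section{Breathers for positive analytic potentials}\label{sec:analytic}

We now prove Theorem~\ref{analytic}. Throughout, $f(s)=|s|^{p-1}s$, $\omega\geq2$, and $k,l,n\in\N_{\odd}$. No constant depends on $\omega$.

\subsection{The equations for the harmonics}
We seek $V=e^{2h(y)}$, where the new variable $y$ is defined by $dx=e^{-h(y)}dy$. Then \eqref{KG} becomes
\begin{equation}\label{liouville}
u_{tt}-u_{yy}+(\omega^2+1)u=h'u_y+e^{-2h}f(u).
\end{equation}
Write $S(t):=f(\sin t)=\sum_ks_k\sin kt$. We have $s_1>0$, and comparing coefficients in $S'\sin t=pS\cos t$ gives $s_{k+2}=\frac{k-p}{k+p+2}s_k$. Consequently
\begin{equation}\label{sk}
ck^{-p-1}\leq|s_k|\leq Ck^{-p-1},\qquad|s_{k+2}-s_k|\leq Ck^{-p-2}.
\end{equation}
The lower bound is the only place where we use that $p$ is not an odd integer. The function
$$
A(y):=\Big(\frac{p+1}{2s_1}\Big)^{\frac1{p-1}}\Big(\cosh\frac{(p-1)y}2\Big)^{-\frac2{p-1}}
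$$
solves $-A''+A=s_1A^p$. Put $\sigma:=\frac\pi{4(p-1)}$. On $|\im y|\leq2\sigma$ the function $A$ is holomorphic, $|A|$ is comparable to $e^{-|\re y|}$, and $A'/A=-\tanh\frac{(p-1)y}2$ is bounded. We make the ansatz
\begin{equation}\label{ansatz}
u=u_1(y)\sin\omega t+\sum_{k\geq3}w_k(y)\sin k\omega t,\qquad u_1=Ae^a,
\end{equation}
with unknowns $a$, $h$ and $w=(w_k)$, where $w_1:=0$. For $k\geq3$ the left-hand side of \eqref{liouville} acts on $w_k$ as $-\frac{d^2}{dy^2}-\xi_k^2$, where
$$
\xi_k:=\sqrt{(k^2-1)\omega^2-1},\qquad\tfrac12k\omega\leq\xi_k\leq k\omega,\qquad|\xi_k-\xi_l|\geq\omega|k-l|.
$$
An even decaying solution $w_k$ exists only if the Fourier transform of the right-hand side vanishes at $\xi_k$. We meet this condition by adjusting the Fourier coefficient of $h$ at the frequency $m_k:=\lfloor\xi_k\rfloor$.

\subsection{Function spaces}
Call a function \emph{admissible} if it is holomorphic on $\Sigma:=\{|\im y|<\sigma\}$, even, and real on $\R$. From now on $\|\cdot\|_\infty$ is the supremum over $\Sigma$. For $j\in\{1,2\}$, $\mu\in\R$ and $|\eta|<\sigma$ put
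$$
|g|_{j,\mu,\eta}^2:=\sum_{d=0}^j\int_0^\infty e^{2\mu x}|g^{(d)}(x+i\eta)|^2\,dx.
$$
For admissible $g$ the modulus $|g^{(d)}(x+i\eta)|$ is even in $x$, so this quantity controls the whole line $\im y=\eta$. Let $X_\mu^j$ and $X_\mu^{j,r}$ be the Banach spaces of admissible functions, and of sequences $(g_k)$ of such functions, with the norms
$$
\|g\|_{X_\mu^j}:=\sup_{|\eta|<\sigma}|g|_{j,\mu,\eta},\qquad
\|(g_k)\|_{X_\mu^{j,r}}:=\sup_{|\eta|<\sigma}\Big(\sum_kk^{2r}|g_k|_{j,\mu,\eta}^2\Big)^{1/2}.
$$
The one-dimensional Sobolev inequality gives
\begin{equation}\label{product}
|g(x+i\eta)|\leq Ce^{-\mu|x|}|g|_{1,\mu,\eta},\qquad|g\tilde g|_{j,\mu+\tilde\mu,\eta}\leq C|g|_{j,\mu,\eta}|\tilde g|_{j,\tilde\mu,\eta}.
\end{equation}
Fix $\nu:=\frac{p+1}2\in(1,p)$. We seek $w$ in $X_\nu^{2,p+2}$. We seek $h$ in the space $Y$ of series
$$
h=\sum_{k\geq3}h_k\cos m_ky,\quad h_k\in\R,\qquad\|h\|_Y^2:=\sum_{k\geq3}\xi_k^4e^{2\sigma\xi_k}h_k^2<\infty.
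$$
These functions satisfy
\begin{equation}\label{mult}
\omega^2\|h\|_\infty+\omega\|h'\|_\infty\leq C\|h\|_Y,\quad|hg|_{2,\nu,\eta}\leq C\|h\|_Y|g|_{2,\nu,\eta},\quad|h'g|_{1,\nu,\eta}\leq C\|h\|_Y|g|_{1,\nu,\eta}.
\end{equation}
The first bound is the Cauchy--Schwarz inequality. For the other two, note that by Parseval's identity the $L^2$-norm of $h''(\cdot+i\eta)$ over a period is at most $C\|h\|_Y$, and apply the Sobolev inequality to $g$ on each period.

We seek $a$ in the space $Z$ of admissible functions with $\|a\|_Z:=|a(0)|+\|a'\|_\infty+\|a''\|_\infty<\infty$. Linear growth of $a$ is permitted because $h$ changes the decay rate of $u_1$. For $\mu<d$, the bound $|a(y)|\leq(1+|y|)\|a\|_Z$ implies $\|A^da_1\cdots a_j\|_{X_\mu^2}\leq C^{j+1}j!\,\|a_1\|_Z\cdots\|a_j\|_Z$. Expanding the exponential, we see that the maps
\begin{equation}\label{powers}
a\mapsto u_1^p\in X_\nu^2,\qquad a\mapsto u_1^{p-1}\in X_0^2,\qquad a\mapsto u_1^{-1}\in X_{-\nu}^2
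\end{equation}
are analytic near $0\in Z$.

The next two lemmas are proved in the Appendix. The first reflects the fact that, by symmetry, the zeros of $u$ stay on the lines $\omega t\in\pi\Z$. For this reason the singularity of $f$ at $0$ costs no regularity in $y$.

\begin{Lemma}\label{nonlin}
There is an analytic map $W\mapsto(\Phi_0,(\Phi_k))\in X_0^2\times X_0^{2,p+1}$, defined near $0\in X_0^{2,p+1}$ and vanishing at $0$, such that for real $y,t$
$$
f\Big(\sin t+\sum_kW_k(y)\sin kt\Big)=\sum_k\Big(s_k\big(1+\Phi_0(y)\big)+\Phi_k(y)\Big)\sin kt.
$$
\end{Lemma}

\begin{Lemma}\label{first}
The operator $\mc Ta:=-a''-2\frac{A'}Aa'-(p-1)s_1A^{p-1}a$ has a bounded linear right inverse $\mc T^{-1}$ from the bounded admissible functions into $Z$.
\end{Lemma}

Apply Lemma~\ref{nonlin} to $W:=u_1^{-1}w$, and divide the equation for the first harmonic by $u_1$. Then \eqref{liouville} turns into the system
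\begin{equation}\label{system}
\mc Ta=P,\qquad-w_k''-\xi_k^2w_k+2s_kA^ph=s_kA^p+s_kB+R_k+\tilde R_k\quad(k\geq3),
\end{equation}
where
\begin{align*}
P&:=(a')^2+h'\big(\tfrac{A'}A+a'\big)+e^{-2h}u_1^{p-1}\big(s_1(1+\Phi_0)+\Phi_1\big)-s_1A^{p-1}\big(1+(p-1)a\big),\\
B&:=(e^{-2h}-1+2h)A^p+e^{-2h}(u_1^p-A^p)+e^{-2h}u_1^p\Phi_0,\\
R_k&:=e^{-2h}u_1^p\Phi_k,\qquad\tilde R_k:=h'w_k'.
\end{align*}

\subsection{The moment problem}
We use the norms
$$
\|(h,w)\|:=\|h\|_Y+\omega\|w\|_{X_\nu^{2,p+2}},\qquad
\|(B,R,\tilde R)\|:=\|B\|_{X_\nu^2}+\|R\|_{X_\nu^{2,p+1}}+\omega\|\tilde R\|_{X_\nu^{1,p+2}}.
$$

\begin{Lemma}\label{moment}
For large $\omega$ there is a linear map $\mc K:(B,R,\tilde R)\mapsto(h,w)$, bounded in these norms uniformly in $\omega$, such that
\begin{equation}\label{linear}
-w_k''-\xi_k^2w_k+2s_kA^ph=s_kB+R_k+\tilde R_k\quad\text{for all }k\geq3.
\end{equation}
For the right-hand side $s_kA^p$ there is a solution $(h^\ast,w^\ast)$ of norm at most $C/\omega$.
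\end{Lemma}

\begin{proof}
Write $\mc F\phi(\xi)=\int_\R\phi(x)e^{i\xi x}dx$. The Sobolev inequality for $\mc F\phi$ on disjoint unit intervals around the points $\pm\xi_k$ gives
\begin{equation}\label{bessel}
\sum_{k\geq3}|\mc F\phi(\pm\xi_k)|^2\leq C\int_\R(1+x^2)|\phi(x)|^2\,dx.
\end{equation}

\emph{Step 1: choice of $h$.} We want $\mc Fg_k(\xi_k)=0$ for $g_k:=s_k(B-2A^ph)+R_k+\tilde R_k$. With $E:=\mc F(A^p)$ this means
\begin{equation}\label{matrix}
\sum_{l\geq3}\big(E(\xi_k-m_l)+E(\xi_k+m_l)\big)h_l=d_k:=\mc FB(\xi_k)+s_k^{-1}\mc F(R_k+\tilde R_k)(\xi_k).
\end{equation}
For $g\in X_\nu^j$, shifting the contour and integrating by parts gives
$$
\xi_k^je^{\eta\xi_k}|\mc Fg(\xi_k)|=\big|\mc F\big(g^{(j)}(\cdot+i\eta)\big)(\xi_k)\big|\leq C|g|_{j,\nu,\eta}.
$$
For $B$ we combine the equality with \eqref{bessel}. For $R_k$ and $\tilde R_k$ we use the inequality with $j=2$ and $j=1$, together with \eqref{sk} and $\xi_k\leq k\omega$. Letting $\eta\uparrow\sigma$, we obtain
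$$
\sum_{k\geq3}\xi_k^4e^{2\sigma\xi_k}d_k^2\leq C\|(B,R,\tilde R)\|^2.
$$
The classical formula $\mc F(\cosh^{-\mu})(\xi)=\frac{2^{\mu-1}}{\Gamma(\mu)}|\Gamma(\frac{\mu+i\xi}2)|^2$, $\mu>0$, shows that $E>0$. So the diagonal terms $E(\xi_k-m_k)$ are at least $\min_{[0,1]}E>0$. A shift of the contour gives $|E(\xi)|\leq Ce^{-2\sigma|\xi|}$, and therefore
$$
\frac{\xi_k^2e^{\sigma\xi_k}}{\xi_l^2e^{\sigma\xi_l}}\,|E(\xi_k\pm m_l)|\leq C(1+|k-l|)^2e^{-\sigma\omega|k\pm l|/2}.
$$
By Schur's test, the terms of \eqref{matrix} other than $E(\xi_k-m_k)h_k$ form an operator on $Y$ whose norm tends to $0$ as $\omega\to\infty$. Thus for large $\omega$ the system \eqref{matrix} has a unique solution $h\in Y$, and $\|h\|_Y\leq C\|(B,R,\tilde R)\|$.

\smallskip
\emph{Step 2: choice of $w$.} For $g\in X_\nu^1$ and $y\in\Sigma$ put
$$
\mc G_kg(y):=-\frac1{\xi_k}\int_0^\infty\sin(\xi_k\zeta)g(y+\zeta)\,d\zeta,\quad\text{so that}\quad(\mc G_kg)'(y)=\int_0^\infty\cos(\xi_k\zeta)g(y+\zeta)\,d\zeta.
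$$
The function $w_k:=\mc G_kg_k$ is holomorphic, real on $\R$, and solves $-w_k''-\xi_k^2w_k=g_k$. By Step~1, $w_k'(0)=\frac12\mc Fg_k(\xi_k)=0$. Hence $w_k$ is even, and so admissible.

Since $|\cdot|_{j,\nu,\eta}$ involves only $\re y>0$, we can estimate the three parts of $g_k$ separately. The operator $\mc G_k$ commutes with differentiation, and Minkowski's inequality gives
$$
|\mc G_kR_k|_{2,\nu,\eta}\leq C\xi_k^{-1}|R_k|_{2,\nu,\eta},\qquad|\mc G_k\tilde R_k|_{2,\nu,\eta}\leq C|\tilde R_k|_{1,\nu,\eta}.
$$
For $B_1:=B-2A^ph$ we apply \eqref{bessel} in the variable $\zeta$ and get
$$
\sum_{k\geq3}\xi_k^2|\mc G_kB_1|_{2,\nu,\eta}^2\leq C\sum_{d=0}^2\int_0^\infty\!\!\int_0^\infty(1+\zeta^2)e^{2\nu x}|B_1^{(d)}(x+\zeta+i\eta)|^2\,d\zeta\,dx\leq C|B_1|_{2,\nu,\eta}^2.
$$
Since $\omega k^{p+2}|s_k|\leq C\xi_k$ and $\omega k\leq2\xi_k$, these three bounds, \eqref{mult} and Step~1 yield $\omega\|w\|_{X_\nu^{2,p+2}}\leq C\|(B,R,\tilde R)\|$.

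\smallskip
\emph{Step 3: the right-hand side $s_kA^p$.} For $k\geq3$ put $w_k^0:=-s_k\xi_k^{-2}A^p$ and $R_k^0:=s_k\xi_k^{-2}(A^p)''$. Then $-(w_k^0)''-\xi_k^2w_k^0=s_kA^p+R_k^0$. By \eqref{sk}, $\|(0,w^0)\|\leq C/\omega$ and $\|(0,R^0,0)\|\leq C/\omega^2$. So we may take $(h^\ast,w^\ast):=(0,w^0)-\mc K(0,R^0,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{analytic}}
Every fixed point of
$$
\Psi(a,h,w):=\big(\mc T^{-1}P,\ (h^\ast,w^\ast)+\mc K(B,R,\tilde R)\big)
$$
solves \eqref{system}. Consider two points with $\|a\|_Z\leq\rho$ and $\|(h,w)\|\leq\rho$, where $\rho$ is small. Denote differences between them by $\Delta$, and put $\varepsilon:=\rho+\omega^{-1}$. We claim that
\begin{align}
\|\Delta P\|_\infty&\leq C\varepsilon\big(\|\Delta a\|_Z+\|\Delta(h,w)\|\big),\label{lip1}\\
\|\Delta(B,R,\tilde R)\|&\leq C\|\Delta a\|_Z+C\varepsilon\|\Delta(h,w)\|.\label{lip2}
\end{align}
The norm of $w$ carries a factor $\omega$. So by \eqref{product}, \eqref{powers} and Lemma~\ref{nonlin}, the quantities $W$, $\Phi_0$ and $(\Phi_k)$ have size and Lipschitz constant $O(\omega^{-1})$. By \eqref{mult} the same holds for $h'$ and $e^{-2h}-1$ in the supremum norm. The remaining part of $P$ is
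$$
(a')^2+s_1\big(u_1^{p-1}-A^{p-1}-(p-1)A^{p-1}a\big),
$$
which is analytic in $a$ and vanishes to second order at $0$. This proves \eqref{lip1}. By \eqref{mult}, multiplication by $e^{-2h}$ on $X_\nu^2$ and $X_\nu^{2,p+1}$ is given by a power series in $h$ with bounds independent of $\omega$. In $B$ and $R$, the function $h$ occurs either to second order or multiplied by a factor of size $O(\varepsilon)$. Finally $\omega\tilde R$ is a bounded bilinear function of $h$ and $\omega w$. This proves \eqref{lip2}.

In the norm $\Theta\|a\|_Z+\|(h,w)\|$, $\Theta\geq1$, the Lipschitz constant of $\Psi$ on the ball of radius $\rho$ is therefore at most $C(\Theta^{-1}+\Theta\varepsilon)$. We make it at most $\frac12$ by choosing first $\Theta$ large, then $\rho$ small and $\omega$ large. Since $\Psi(0)=(0,h^\ast,w^\ast)$ has norm at most $C/\omega$, the map $\Psi$ has a fixed point of norm at most $2C/\omega$ for all large $\omega$.

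For this fixed point, \eqref{product} gives $|w_k(y)|\leq Ck^{-p-2}e^{-\nu|\re y|}$ on $\Sigma$. As $p>1$, Cauchy's estimates show that the series \eqref{ansatz} converges in $C^2(\R^2)$. Its sum solves \eqref{liouville}, and it is nonzero because $u_1>0$. Since $|a(y)|\leq C\omega^{-1}(1+|y|)$, it is $O(e^{-|y|/2})$.

It remains to return to the variable $x$ and normalize the period. Put
$$
\lambda:=\frac1{2\pi}\int_0^{2\pi}e^{-h}\,dy,\qquad x(y):=\frac1\lambda\int_0^ye^{-h},\qquad V(x(y)):=\lambda^2e^{2h(y)}.
$$
By \eqref{mult}, $\|h\|_\infty\leq C\omega^{-3}$. So $x(y)-y$ is odd and $2\pi$-periodic, and it is $O(\omega^{-3})$ on $\Sigma$ together with its derivative. Hence $x(y)$ has a holomorphic inverse $y(x)$ on $|\im x|<\sigma/2$, and $V$ has the stated properties. Since $\partial_x^2=V(\partial_y^2+h'\partial_y)$, the function $\lambda^{2/(p-1)}u(y(x),t)$ is the required breather of \eqref{KG}.\qed

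\section{Appendix}

\subsection*{Proof of Lemma~\ref{nonlin}}
For $k\in\N_{\odd}$ let $\chi_k(t):=\frac{\sin kt}{\sin t}=\sum_{|j|\leq(k-1)/2}e^{2ijt}$. Then $|\chi_k|\leq k$ and $\chi_k\chi_l=\sum_{|k-l|<n<k+l}\chi_n$. The product of the series $\sum_kU_k\chi_k$ and $\sum_lW_l\chi_l$ thus has the coefficients
$$
(U\ast W)_n=\sum_{|k-l|<n<k+l}U_kW_l.
$$
Consider first scalar sequences, with the norm $\|U\|^2=\sum_kk^{2(p+1)}|U_k|^2$. The terms with $l\leq k$ satisfy $|n-k|<l$ and $n<2k$. By Young's inequality they contribute at most $C\|U\|\sum_ll|W_l|\leq C\|U\|\|W\|$ to $\|U\ast W\|$. The other terms are symmetric. Applying this to the numbers $|U_k|_{2,0,\eta}$, $|W_l|_{2,0,\eta}$ and using \eqref{product}, we see that $\ast$ is a bounded product on $X_0^{2,p+1}$.

For small $W$ the series $U:=\sum_{j\geq1}\binom pjW^{\ast j}$ therefore converges in $X_0^{2,p+1}$ and depends analytically on $W$. Also $|\sum_kW_k\chi_k|<1$, so that for real $y,t$
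$$
f\Big(\sin t+\sum_kW_k\sin kt\Big)=S\cdot\Big(1+\sum_kW_k\chi_k\Big)^p=S\cdot\Big(1+\sum_kkU_k\Big)+\sum_kU_k\,S\cdot(\chi_k-k).
$$
We set $\Phi_0:=\sum_kkU_k$, a bounded linear function of $U$ with values in $X_0^2$. We set $\Phi_n:=\sum_kM_{nk}U_k$, where $M_{nk}$ is the coefficient of $\sin nt$ in $S\cdot(\chi_k-k)$. With $s_{-n}:=-s_n$,
$$
M_{nk}=\sum_{|j|\leq(k-1)/2}(s_{n+2j}-s_n)=\big(s_{|n-k|+1}+s_{|n-k|+3}+\dots+s_{n+k-1}\big)-ks_n.
$$
By \eqref{sk}, the first expression is $O(k^2n^{-p-2})$ for $n>2k$, and the second is $O((1+|n-k|)^{-p}+kn^{-p-1})$. In all cases
$$
\Big(\frac nk\Big)^{p+1}|M_{nk}|\leq C(1+|n-k|)^{-p}+Ck^{-p}\min\Big\{1,\frac kn\Big\}.
$$
Since $p>1$, the first term is a summable convolution kernel and the second is a Hilbert--Schmidt kernel. Hence $U\mapsto(\Phi_n)$ is bounded on $X_0^{2,p+1}$.\qed

\subsection*{Proof of Lemma~\ref{first}}
We have $A\,\mc Ta=\mc L(Aa)$ with $\mc L:=-\frac{d^2}{dy^2}+1-ps_1A^{p-1}$, and $\mc LA'=0$. Since $A''(0)\neq0$, there is an even solution $\psi$ of $\mc L\psi=0$ with $A'\psi'-A''\psi=1$. The function $A^{p-1}$ is integrable along horizontal lines, uniformly in $\Sigma$. So Gronwall's inequality gives $|\psi|+|\psi'|\leq Ce^{|\re y|}$ on $\Sigma$. For bounded admissible $g$ put
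$$
a(y):=\frac{A'(y)}{A(y)}\int_0^y\psi Ag+\frac{\psi(y)}{A(y)}\int_y^{\infty}A'Ag,
$$
where the second integral runs along a horizontal ray. Then $\mc L(Aa)=Ag$, that is, $\mc Ta=g$. Moreover
$$
a'=\Big(\frac{A'}A\Big)'\int_0^y\psi Ag+\Big(\frac\psi A\Big)'\int_y^\infty A'Ag.
$$
In particular $a'(0)=0$, so $a$ is even. For $x=\re y\geq0$ the first term is $O(e^{-(p-1)x}(1+x)\|g\|_\infty)$, and the second is $O(e^{2x}e^{-2x}\|g\|_\infty)$. Thus $|a(0)|+\|a'\|_\infty\leq C\|g\|_\infty$. The bound for $a''$ follows from the equation $\mc Ta=g$.\qed

\end{document}
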